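\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}

\title{Surfaces with many $(-2)$-curves and big cotangent bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14J60, 14J29; Secondary: 14J17, 32Q45.}

\begin{abstract}
Roulleau and Rousseau found a numerical condition under which the minimal
resolution of a canonical surface has big cotangent bundle. We give a short
proof of their theorem by applying Riemann--Roch to one explicit sheaf of
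symmetric differentials on the resolution. It shows, more generally, that a
minimal surface of general type containing $N$ smooth rational $(-2)$-curves
has big cotangent bundle as soon as $c_1^2-c_2+\frac89N>0$.
\end{abstract}

\maketitle

\section{Introduction}

Symmetric differentials control the curves of small genus on a complex
projective surface. The cotangent bundle of a smooth surface $Y$ is \emph{big}
when $h^0(Y,S^m\Omega_Y)$ grows like $m^3$. By a theorem of Bogomolov
\cite{Bog,Des}, a surface of general type with this property contains only
finitely many curves of geometric genus $0$ or $1$.

For a surface of general type, Riemann--Roch gives bigness when the second
Segre number $s_2=c_1^2-c_2$ is positive. The idea that $(-2)$-curves can make
up for a negative $s_2$ is due to Bogomolov and De Oliveira \cite{BO}.
Roulleau and Rousseau turned it into the following criterion.

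Let $X$ be a \emph{canonical surface}: it is projective, its singularities are
of type $ADE$, and $K_X$ is ample (nef and big will be enough). Since these are
quotient singularities, $X$ underlies an orbifold $\cX$, which has its own
Segre number $s_2(\cX)$.

\begin{thm}[{\cite[Theorem 1 and Section 3]{RR}}]\label{main}
Let $Y$ be the minimal resolution of a canonical surface $X$, and assume that
$s_2(Y)+s_2(\cX)>0$. Then
\[
h^0(Y,S^m\Omega_Y)\geq\frac{s_2(Y)+s_2(\cX)}{12}\,m^3+O(m^2).
\]
Hence $\Omega_Y$ is big, and the rational and elliptic curves on $Y$ are finite
in number.
\end{thm}

The proof in \cite{RR} uses Riemann--Roch on the stack $\cX$, a vanishing
theorem on $Y$ and another on $\cX$, and Miyaoka's logarithmic extension
theorem, and then splits into two cases. A later approach
\cite{BTV,DW,ADW,BIX} bounds $h^1(Y,S^m\Omega_Y)$ from below by a sum of local
$H^1$'s, one for each singular point. The difficulty then lies in these local
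terms. They have been computed for $A_1$ by Bruin, Thomas and
V\'arilly-Alvarado \cite{BTV}, and for $A_n$, through lattice point counts, by
Asega, De Oliveira and Weiss \cite{ADW} and by Bruin, Ilten and Xu \cite{BIX}.
To recover Theorem~\ref{main} for all $ADE$ types in this way, one combines an
orbifold or local Riemann--Roch theorem with a duality argument; see the
account in \cite[Section 1.4]{BIX}.

Our aim is to give a direct proof, which looks at the $(-2)$-curves one at a
time and ignores how they are grouped into singularities. By a $(-2)$-curve we
always mean a smooth rational curve of self-intersection $-2$. We prove the
following stronger statement.

\begin{thm}\label{curves}
Let $Y$ be a minimal surface of general type containing $N$ distinct
$(-2)$-curves, not necessarily disjoint. Then
\[
h^0(Y,S^m\Omega_Y)\geq\Bigl(s_2(Y)+\frac89N\Bigr)\frac{m^3}{6}+O(m^2).
\]
\end{thm}

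Theorem~\ref{main} follows because $s_2(\cX)\leq s_2(Y)+\frac32N$ when $N$
counts the exceptional curves of $Y\to X$.

Here is the idea. Along each $(-2)$-curve, with local equation $x=0$, we require
our differentials to lie in the $k$-th power of the ideal $(x,dx)$. The
quotient sheaf expressing this condition is built from line bundles on $\bP^1$,
and its Euler characteristic is negative. Imposing the condition therefore
\emph{raises} the Euler characteristic, and the points where two curves meet
can only raise it further.

Orbifold Riemann--Roch, logarithmic extension and local Euler characteristics
play no part. Besides Riemann--Roch and Serre duality on $Y$, the only input for
Theorem~\ref{curves} is the semistability behind Bogomolov's vanishing theorem.
The earlier proofs rely on that vanishing too, and we use it for the same
purpose, namely to discard an $H^2$.

For disjoint curves, Theorem~\ref{curves} is the estimate of \cite{BTV}. For
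$A_n$ configurations with $n\geq2$, the exact computations of \cite{ADW,BIX}
give somewhat better constants. For $D_n$ and $E_n$ configurations we have not
found it in the literature.

Section~\ref{basics} collects the classical facts that we need.
Section~\ref{proof} contains the proof of both theorems, and
Section~\ref{appl} spells out the criterion for surfaces in $\bP^3$.

\section{Basics on minimal surfaces}\label{basics}

Throughout, $Y$ is a minimal surface of general type, so $K_Y$ is nef and
$K_Y^2>0$. By adjunction, every $(-2)$-curve $C$ has $K_Y\cdot C=0$.

\subsection{Chern classes}

The Hirzebruch--Riemann--Roch formula gives
\begin{equation}\label{HRR}
\chi(Y,S^m\Omega_Y)=\frac{s_2(Y)}{6}\,m^3+O(m^2).
\end{equation}

Let $\pi\colon Y\to X$ be the minimal resolution of a canonical surface. Then
$K_Y=\pi^*K_X$, so $Y$ is indeed minimal of general type, and
$c_1^2(\cX)=c_1^2(Y)$. A singular point $p$ is locally a quotient $\bC^2/G_p$.
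Its fibre is a tree of $(-2)$-curves, say $n_p$ of them, and has Euler number
$n_p+1$. The second Chern numbers are the ordinary and the orbifold Euler
numbers \cite{Sat}:
\[
c_2(Y)=e(X_{\rm reg})+\sum_p(n_p+1),\qquad
c_2(\cX)=e(X_{\rm reg})+\sum_p\frac1{|G_p|}.
\]
With $N=\sum_p n_p$, it follows that
\begin{equation}\label{compare}
s_2(\cX)-s_2(Y)=\sum_p\Bigl(n_p+1-\frac1{|G_p|}\Bigr)\leq\frac32N.
\end{equation}
Indeed, $|G_p|=2$ if $n_p=1$, while $n_p+1\leq\frac32n_p$ if $n_p\geq2$.

\subsection{Vanishing}

The slope of a nonzero torsion-free sheaf $V$ on $Y$ is
$c_1(V)\cdot K_Y/\operatorname{rk}V$, and $V$ is \emph{semistable} if no nonzero
subsheaf has larger slope. We use two standard results.
\begin{itemize}
\item The tangent bundle $T_Y$ is semistable (Enoki \cite{Eno}; see also
\cite[Theorem A]{Gue}). This is often stated on the canonical model, which
makes no difference, as the contracted curves have $K_Y$-degree zero.
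\item Tensor products of semistable bundles are semistable, and hence so are
symmetric powers (see \cite[Theorem 4.2]{GKP}, which applies to any nef class
on a surface).
\end{itemize}
They give Bogomolov's vanishing in the following form (compare
\cite[Proposition 2.3]{BO}). For every divisor $D$ with $K_Y\cdot D=0$,
\begin{equation}\label{vanish}
H^2(Y,S^m\Omega_Y(-D))=0\qquad\text{for }m\geq3.
\end{equation}
Indeed, the Serre dual of this space is $H^0(Y,S^mT_Y(K_Y+D))$. The bundle
$S^mT_Y(K_Y+D)$ is semistable of slope $(1-\frac m2)K_Y^2<0$, so it cannot
contain $\cO_Y$. Here and below, twists are applied after taking the symmetric
power.

\section{Proof of Theorems \ref{main} and \ref{curves}}\label{proof}

Both theorems come from the following explicit inequality.

\begin{thm}\label{explicit}
Let $C_1,\dots,C_N$ be distinct $(-2)$-curves on $Y$. For all integers $m\geq3$
and $1\leq k\leq m$,
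\[
h^0(Y,S^m\Omega_Y)\geq\chi(Y,S^m\Omega_Y)+N\,k(k+1)\bigl(m-k+\tfrac12\bigr).
\]
\end{thm}

Fix $m$ and $k$, and consider first a single $(-2)$-curve $C$. Restricting
symmetric differentials to $C$ defines a map of sheaves of graded algebras
\[
\bigoplus_{n\geq0}S^n\Omega_Y\longrightarrow\bigoplus_{n\geq0}S^n\Omega_C.
\]
Let $J$ be its kernel. In local coordinates $(x,y)$ with $C=\{x=0\}$, this is
the ideal $(x,dx)$ of $\cO_Y[dx,dy]$. Write $J^r_m\subset S^m\Omega_Y$ for the
part of degree $m$ of the ideal $J^r$, and set
\[
Q_C=S^m\Omega_Y/J^k_m .
\]
This coherent sheaf is annihilated by $\cO_Y(-kC)$, because $x^k\in J^k$. In
particular it is supported on $C$.

\begin{prop}\label{local}
One has $\chi(Q_C)=-k(k+1)\bigl(m-k+\frac12\bigr)$.
\end{prop}

\begin{proof}
The sheaf $Q_C$ has a filtration with quotients $J^r_m/J^{r+1}_m$ for
$0\leq r<k$. Locally,
\[
J^r_m=\bigoplus_{i=0}^m\cO_Y\cdot x^{\max(r-i,\,0)}\,(dx)^i\,(dy)^{m-i}.
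\]
So $J^r_m/J^{r+1}_m$ is a vector bundle on $C$, with local frame
\[
e_i=x^{r-i}\,(dx)^i\,(dy)^{m-i},\qquad 0\leq i\leq r.
\]
Let $(x',y')$ be other coordinates, with $x'=ux$ for a unit $u$, and put
$v=\partial y'/\partial y$. Then
\[
dx'\equiv u\,dx+\frac{\partial u}{\partial y}\,x\,dy \pmod{J^2},
\qquad dy'\equiv v\,dy\pmod J.
\]
Hence the change of frame is triangular:
\[
e_i'=u^rv^{m-i}\,e_i+(\text{a combination of }e_0,\dots,e_{i-1}).
\]
On $C$, the function $u$ relates the frames $x,x'$ of $\cO_C(-C)$, which has
degree $2$. The function $v$ relates the frames $dy,dy'$ of $\Omega_C$, which
has degree $-2$. Thus $J^r_m/J^{r+1}_m$ is a successive extension of the line
bundles
\[
\cO_C(-rC)\otimes\Omega_C^{\otimes(m-i)}\simeq\cO_{\bP^1}(2r+2i-2m),
\qquad 0\leq i\leq r.
\]
Since $\chi(\cO_{\bP^1}(a))=a+1$, we get
\begin{align*}
\chi(Q_C)&=\sum_{r=0}^{k-1}\sum_{i=0}^r(2r+2i-2m+1)\\
&=\sum_{r=0}^{k-1}(r+1)(3r-2m+1)=k(k+1)\bigl(k-m-\tfrac12\bigr).\qedhere
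\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}]
Let $\rho$ be the sum of the quotient maps, and define $F$ and $R$ by the exact
sequence
\[
0\longrightarrow F\longrightarrow S^m\Omega_Y
\overset{\rho}{\longrightarrow}\bigoplus_{j=1}^NQ_{C_j}
\longrightarrow R\longrightarrow0.
\]
The map $\rho$ is surjective at every point lying on at most one of the curves.
So $R$ has finite support, and $\chi(R)\geq0$. By Proposition~\ref{local},
\begin{align*}
\chi(F)&=\chi(S^m\Omega_Y)-\sum_j\chi(Q_{C_j})+\chi(R)\\
&\geq\chi(S^m\Omega_Y)+N\,k(k+1)\bigl(m-k+\tfrac12\bigr).
\end{align*}

Put $E=\sum_jC_j$. Then $F$ contains $S^m\Omega_Y(-kE)$, whose $H^2$ vanishes
by \eqref{vanish}. The quotient is supported on the curve $E$, so its $H^2$
vanishes too. Hence $H^2(Y,F)=0$, and
\[
h^0(Y,S^m\Omega_Y)\geq h^0(Y,F)\geq\chi(F).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{curves}]
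Take $k=\lceil2m/3\rceil$ in Theorem~\ref{explicit}. Then
$k(k+1)(m-k+\frac12)=\frac4{27}m^3+O(m^2)$. As
$\frac4{27}=\frac89\cdot\frac16$, we conclude by \eqref{HRR}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem~\ref{curves} to the $N$ exceptional curves of $Y\to X$. By
\eqref{compare},
\[
s_2(Y)+\frac89N\geq s_2(Y)+\frac34N\geq\frac{s_2(Y)+s_2(\cX)}2>0.
\]
This gives the estimate, and so $\Omega_Y$ is big. As in \cite{RR}, the
assertion on rational and elliptic curves is then the theorem of Bogomolov
recalled in the introduction.
\end{proof}

\begin{remark}
The tangent directions of a $(-2)$-curve form a curve in $\bP(\Omega_Y)$ on
which $\cO(1)$ has degree $-2$, and $J$ is the homogeneous ideal of that curve.
We are thus using the familiar principle that a curve of negative degree lies
in the base locus and produces higher cohomology (see for instance
\cite{dFKL}). For $k=\lceil2m/3\rceil$, the number $-\chi(Q_C)$ coincides with
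the local invariant $\chi^1$ of a node computed in \cite{BTV}.
\end{remark}

\begin{remark}
Enoki's theorem rests on K\"ahler--Einstein metrics. For an algebraic proof of
Theorems~\ref{main} and~\ref{curves}, one can replace it by Miyaoka's generic
semipositivity theorem \cite{Miy}, applied to the canonical model. This says
that, for a suitable fixed $n\geq2$, the restriction of $\Omega_Y$ to a general
curve $B\in|nK_Y|$ is nef. Such a curve is smooth and disjoint from $E$.

Put $V=S^mT_Y(K_Y+kE)$. The bundle $V(-nK_Y)|_B$ is the dual of an ample
bundle, so it has no nonzero section. Neither has $V(-nK_Y)$, since the curves
$B$ cover a dense subset of $Y$. Hence a section of $V$ that vanishes on the
intersection of two general members $B,B'$ vanishes on $B$, and then on $Y$.
This gives $h^2(Y,F)\leq h^0(Y,V)\leq(m+1)n^2K_Y^2$, which is absorbed in the
error term $O(m^2)$.
\end{remark}

\section{Applications}\label{appl}

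\subsection{Surfaces in $\bP^3$ with $ADE$ singularities}

Theorem~\ref{curves} extends the bound of \cite{BTV} for nodal surfaces to any
mixture of $ADE$ singularities. A point of type $A_n$, $D_n$ or $E_n$ simply
counts as $n$ nodes.

\begin{cor}\label{hyp}
Let $X\subset\bP^3$ be a surface of degree $d\geq5$ with only $ADE$
singularities, and let $N$ be the sum of their Milnor numbers. If
\[
N>\frac94(2d^2-5d),
\]
then the minimal resolution $Y$ of $X$ has big cotangent bundle.
\end{cor}

\begin{proof}
The divisor $K_X$ is ample, and $Y\to X$ has $N$ exceptional curves. We have
$K_Y^2=d(d-4)^2$ and, the singularities being rational,
$\chi(\cO_Y)=1+\binom{d-1}3$. Noether's formula gives
$s_2(Y)=2K_Y^2-12\chi(\cO_Y)=10d-4d^2$. So the hypothesis says that
$s_2(Y)+\frac89N>0$.
\end{proof}

\subsection{Cyclic covers of the plane}

The following family illustrates the gap between Theorems~\ref{main}
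and~\ref{curves}.

\begin{example}
Let $X\subset\bP^3$ be the cyclic cover of $\bP^2$ of degree $d\geq5$ branched
along $d$ lines in general position. It has $\binom d2$ points of type
$A_{d-1}$, so $N=\frac12d(d-1)^2$. Corollary~\ref{hyp} applies when
$2(d-1)^2>9(2d-5)$, that is, for $d\geq9$. Theorem~\ref{main} requires
$d\geq15$ \cite[Section 4.2]{RR}. These covers are also treated in \cite{ADW},
using the exact local invariants of $A_n$ singularities.
\end{example}

\begin{thebibliography}{99}

\bibitem{ADW} Y. D. Asega, B. De Oliveira, M. Weiss, \emph{Surface quotient
singularities and bigness of the cotangent bundle}, Parts I and II; Part II is
arXiv:2312.03190.

\bibitem{Bog} F. Bogomolov, \emph{Families of curves on a surface of general
type}, Dokl. Akad. Nauk SSSR 236 (1977), 1041--1044.

\bibitem{BO} F. Bogomolov, B. De Oliveira, \emph{Hyperbolicity of nodal
hypersurfaces}, J. Reine Angew. Math. 596 (2006), 89--101.

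\bibitem{BIX} N. Bruin, N. Ilten, Z. Xu, \emph{Local Euler characteristics of
$A_n$-singularities and their application to hyperbolicity}, \'Epijournal
G\'eom. Alg\'ebrique 9 (2025), Art. 2.

\bibitem{BTV} N. Bruin, J. Thomas, A. V\'arilly-Alvarado, \emph{Explicit
computation of symmetric differentials and its application to
quasi-hyperbolicity}, Algebra Number Theory 16 (2022), 1377--1405.

\bibitem{dFKL} T. de Fernex, A. K\"uronya, R. Lazarsfeld, \emph{Higher
cohomology of divisors on a projective variety}, Math. Ann. 337 (2007),
443--455.

\bibitem{DW} B. De Oliveira, M. Weiss, \emph{Resolutions of surfaces with big
cotangent bundle and $A_2$ singularities}, arXiv:1912.09566.

\bibitem{Des} M. Deschamps, \emph{Courbes de genre g\'eom\'etrique born\'e sur
une surface de type g\'en\'eral (d'apr\`es F. A. Bogomolov)}, S\'eminaire
Bourbaki 1977/78, Exp. 519, Lecture Notes in Math. 710, Springer, 1979,
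233--247.

\bibitem{Eno} I. Enoki, \emph{Stability and negativity for tangent sheaves of
minimal K\"ahler spaces}, Geometry and analysis on manifolds, Lecture Notes in
Math. 1339, Springer, 1988, 118--126.

\bibitem{GKP} D. Greb, S. Kebekus, T. Peternell, \emph{Movable curves and
semistable sheaves}, Int. Math. Res. Not. (2016), 536--570.

\bibitem{Gue} H. Guenancia, \emph{Semistability of the tangent sheaf of singular
varieties}, Algebr. Geom. 3 (2016), 508--542.

\bibitem{Miy} Y. Miyaoka, \emph{The Chern classes and Kodaira dimension of a
minimal variety}, Algebraic geometry, Sendai 1985, Adv. Stud. Pure Math. 10
(1987), 449--476.

\bibitem{RR} X. Roulleau, E. Rousseau, \emph{Canonical surfaces with big
cotangent bundle}, Duke Math. J. 163 (2014), 1337--1351; arXiv:1303.3377.

\bibitem{Sat} I. Satake, \emph{The Gauss--Bonnet theorem for $V$-manifolds},
J. Math. Soc. Japan 9 (1957), 464--492.

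\end{thebibliography}

\end{document}
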